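\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[all]{xy}
\usepackage{hyperref}

\title{Combinatorics of labelling via maps of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\numberwithin{section}{part}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hs}{{\widehat{\square}}}
\newcommand{\gph}{\mathbf{Gph}}
\newcommand{\de}{\partial}
\newcommand{\iso}{\cong}
\newcommand{\vide}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\sh}{Sh}
\DeclareMathOperator{\cosk}{cosk}
\newcommand{\COSK}{\overrightarrow{\cosk}}

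\begin{document}

\begin{abstract}
  In a higher dimensional automaton, $n$ concurrent actions should
  fill one $n$-cube and no more. Gaucher proved that the labelled
  coskeleton functor meets this requirement over exactly one category
  of cubes, the category of all adjacency-preserving maps. He also
  proved that, over this category, it computes the parallel
  composition of two cubes in CCS. We give short and self-contained
  proofs of both theorems. Adjacency-preserving maps are the maps of
  directed graphs between cubes, and the cubes of a coskeleton are
  maps of graphs too. The first theorem then compares two finite sets,
  one contained in the other. The second follows from one
  factorization, which is read off any maximal path. The same method
  describes the transverse symmetric precubical set of labels.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

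\part{Introduction}

\section{Presentation of the results}

Higher dimensional automata represent $n$ actions running concurrently
by a full $n$-cube whose edges carry the names of the actions
\cite{Pratt} \cite{labelled} \cite{exHDA} (see \cite{rvg} for a
survey). To interpret the parallel composition of Milner's calculus
CCS \cite{Milner} in this model, one builds a labelled graph and then
fills in its cubes. The natural tool for the second step is the
\textit{labelled coskeleton}, which is right adjoint to the truncation
in dimension $1$. For precubical sets it creates too many cubes, and
Gaucher replaced it in \cite{ccsprecub} by a non-functorial subobject,
the \textit{labelled directed coskeleton} $\COSK^\Sigma$.

The main theorem of \cite{symcub} says that the defect disappears
after enlarging the category of cubes, and that only one enlargement
works: the category $\hs$ of all adjacency-preserving maps. Its
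unlabelled and labelled forms are \cite[Theorem~3.1.15 and
Theorem~3.1.24]{symcub}. Its extension to the parallel composition of
two cubes is \cite[Theorem~4.1.8]{symcub}. The purpose of this paper
is to give a simpler proof of these three statements, in their full
generality. They are Theorem~\ref{unique}, Theorem~\ref{main} and
Theorem~\ref{parallel} below.

The original proof of uniqueness fills shells one dimension at a time.
It constructs a smallest category of cubes in which all shells can be
filled, shows that this category contains the symmetries and the
transverse degeneracies, and identifies it with $\hs$ by induction.
The original proof for the parallel composition uses in addition a
small object argument and the realization of precubical sets as flows.
The later papers \cite{degeneracy} \cite{thick} \cite{cdirect} quote
the results from \cite{symcub}, and we know of no other proof.

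We compute the coskeleton in all dimensions at once. The $p$-cubes of
the coskeleton of a graph $G$ are the maps of graphs $[p]\rightarrow
G$, whatever the category of cubes $\A$, and the maps of graphs
$[p]\rightarrow[n]$ are the adjacency-preserving maps. So the
canonical map from the $n$-cube to the coskeleton of its edges is, in
dimension $p$, the inclusion
\[\A([p],[n])\subset\hs([p],[n]).\]
This proves the unlabelled theorem. The labels are handled by
observing that the object of labels, defined in \cite{symcub} by a
reflection, is the image of a map into a coskeleton. The theorem on
the parallel composition is then reduced to Lemma~\ref{key}. Shells,
generators and relations, the small object argument and flows are not
needed.

Several ideas are borrowed. Categories of cubes are presented by maps
of reflexive graphs in the work of Pinyo and Kraus \cite{PK}. The
cubical set of maps from cubes to a graph is a standard object of
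discrete homotopy theory \cite{BBLL} \cite{CK} \cite{JVM}; here no
edge may be collapsed. The argument of Proposition~\ref{image} is the
usual one for separated objects in a topos
\cite[Chapter~V]{MLM}. From \cite{symcub} itself come the
factorization in Lemma~\ref{paths}, the description of the labelled
coskeleton as a pullback, and the idea of comparing the labels along
maximal paths in order to control synchronizations. Everything that we
use is proved here.

\section{Outline of the paper and reading guide}

Section~\ref{defs} recalls the definitions in the language of graphs,
and Section~\ref{cosk} computes the coskeleton functors.
Section~\ref{shell} proves the main theorem. Section~\ref{ccs} treats
the parallel composition. Section~\ref{extra} contains two complements
which play no role in these proofs. One is a description of the
transverse symmetric precubical set of labels, asked for in the
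appendix of \cite{symcub}. The other is a remark on naturality. We do
not revisit the geometric realization or the semantics of general CCS
terms.

\section{Prerequisites}

The reader needs the Yoneda lemma, adjunctions and colimits of
presheaves \cite{MLM}. The terminology is that of \cite{symcub}. In
\cite{thick} and \cite{cdirect}, adjacency-preserving maps are called
cotransverse, and our category $\hs$ is written $\hs_S$.

\part{About labelled precubical sets and graphs}

\section{Categories of cubes and labels}
\label{defs}

\subsection*{Cubes as graphs}

Graphs are directed and may have loops and parallel edges. A map of
graphs takes vertices to vertices and edges to edges, respecting
sources and targets. The resulting category is written $\gph$.

\begin{nota}
  We identify the poset $[n]=\{0<1\}^n$ with the set of subsets of
  $1_n=\{1,\dots,n\}$. It is a graph, with one edge $I\rightarrow
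  I\sqcup\{i\}$ for each $I$ and each $i\notin I$. We say that this
  edge \textit{adds} $i$. A \textit{maximal path} is a path from
  $\vide$ to $1_n$, or equivalently a path of length $n$. Every vertex
  and every edge lies on a maximal path.
\end{nota}

A set map $[p]\rightarrow[n]$ is \textit{adjacency-preserving} if it
is strictly increasing and takes any two points differing in exactly
one coordinate to two such points. These maps form the category $\hs$.
They take edges to edges. Conversely, a map of graphs
$[p]\rightarrow[n]$ preserves adjacency, and it is strictly increasing
because $I\subsetneq J$ means that a non-empty path leads from $I$ to
$J$. Hence
\begin{equation}\label{hat}
  \boxed{\hs([p],[n])=\gph([p],[n]).}
\end{equation}
The subcategory $\square\subset\hs$ is generated by the face maps,
which insert a constant coordinate. So its morphisms are the maps
$I\mapsto S\sqcup\{b_i\mid i\in I\}$, where $b_1<\dots<b_p$ do not
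belong to $S$.

\begin{lem}\label{paths}
  Let $f\in\hs([p],[n])$. The image of any maximal path adds exactly
  the elements of $f(1_p)\setminus f(\vide)$, once each. One has
  $p\leq n$ and $f=\delta\mu$ with $\mu\in\hs([p],[p])$ and
  $\delta\in\square([p],[n])$. If $p\leq 1$, then $f\in\square$.
\end{lem}

\begin{proof}
  The image is a path of length $p$ from $f(\vide)$ to $f(1_p)$. This
  gives the first assertion, and shows that $f(1_p)\setminus f(\vide)$
  has $p$ elements. The subsets between $f(\vide)$ and $f(1_p)$
  therefore span a subgraph onto which some $\delta\in\square$ maps
  $[p]$ isomorphically. Take $\mu=\delta^{-1}f$. For $p\leq 1$, the
  only endomorphism of $[p]$ is the identity.
\end{proof}

\subsection*{Unlabelled $\A$-set}

\begin{defn}
  A \textit{category of cubes} is a category $\A$ with
  $\square\subset\A\subset\hs$. An \textit{$\A$-set} is a presheaf
  over $\A$. One speaks of \textit{precubical sets} for $\A=\square$
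  and of \textit{transverse symmetric precubical sets} for $\A=\hs$.
\end{defn}

From now on $\A$ is a category of cubes. The set of $p$-cubes of an
$\A$-set $K$ is $K_p$, and $f\in\A$ acts by $f^*$. Put
$\A[n]=\A(-,[n])$. The cubes of dimension at most $k$ form a subobject
$K_{\leq k}$ of $K$, and $\de\A[n]=\A[n]_{\leq n-1}$. By
Lemma~\ref{paths}, a $1$-dimensional $\A$-set is the same thing as a
graph, and $\A[n]_{\leq 1}$ is the graph $[n]$. In particular, a
$p$-cube $x:\A[p]\rightarrow K$ restricts to a map of graphs $x_{\leq
  1}:[p]\rightarrow K_{\leq 1}$.

The forgetful functor from $\A$-sets to precubical sets has the left
adjoint
\[\LL_\A(K)=\varinjlim_{\square[n]\rightarrow K}\A[n],\]
and $\LL_\A(\square[n])=\A[n]$. Colimits are computed dimension by
dimension. So $\LL_\A(K)_{\leq 1}=K_{\leq 1}$, and every $p$-cube of
$\LL_\A(K)$ has the form $f^*y$ with $y\in K_n$ and
$f\in\A([p],[n])$. \textit{For $\A=\hs$ one can take $n=p$}, since
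$f^*y=\mu^*(\delta^*y)$ with the notation of Lemma~\ref{paths}.

\subsection*{Labelled $\A$-set}

Let $\Sigma$ be a set of labels containing a distinguished element
$\tau$. The precubical set $!\Sigma$ has the words $w\in\Sigma^n$ as
$n$-cubes, and both $i$-th faces of $w$ erase the letter $w_i$. The
graph $(!\Sigma)_{\leq 1}$ has one vertex and one loop for each label;
we denote it by $\Sigma$ again. A \textit{labelled graph} is a map of
graphs $\ell:G\rightarrow\Sigma$. The edges of the cube $w$ form the
labelled graph
\[\lambda_w:[n]\longrightarrow\Sigma\]
in which the edges adding $i$ have the label $w_i$.

Call an $\A$-set \textit{separated} if, for all $p\geq 2$, two
$p$-cubes which agree on $\de\A[p]$ are equal. This is orthogonality
to the maps $\A[p]\sqcup_{\de\A[p]}\A[p]\rightarrow\A[p]$ for $p\geq
2$. Let $\sh_\A$ be the reflection onto separated $\A$-sets. Its
existence is part of Proposition~\ref{image}.

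\begin{defn}
  The \textit{$\A$-set of labels} is
  $\Lambda_\A^\Sigma=\sh_\A\LL_\A(!\Sigma)$. A \textit{labelled
    $\A$-set} is an $\A$-set equipped with a map to
  $\Lambda_\A^\Sigma$. Morphisms commute with these maps.
\end{defn}

A word can be read from its edges, so $!\Sigma$ is separated and
$\Lambda_\square^\Sigma={!\Sigma}$. If $K$ is a labelled precubical
set, then $\LL_\A(K)$ is labelled by the composite
$\LL_\A(K)\rightarrow\LL_\A(!\Sigma)\rightarrow\Lambda_\A^\Sigma$. For
$w\in\Sigma^n$, we write $\square[w]$ for
$w:\square[n]\rightarrow{!\Sigma}$, and $\A[w]=\LL_\A(\square[w])$.

\section{Computation of the coskeleton}
\label{cosk}

The coskeleton $\cosk_1^\A$ is by definition the right adjoint of
$K\mapsto K_{\leq 1}$. The labelled coskeleton $\cosk_1^{\A,\Sigma}$
is the right adjoint of the same truncation on labelled $\A$-sets.

\subsection*{The unlabelled case}

\begin{prop}\label{nerve}
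  For every graph $G$, one has
  \[\boxed{\cosk_1^\A(G)_p=\gph([p],G),}\]
  with $\A$ acting by precomposition. The unit
  $\eta_K:K\rightarrow\cosk_1^\A(K_{\leq 1})$ is $x\mapsto x_{\leq
    1}$.
\end{prop}

\begin{proof}
  The formula defines an $\A$-set $N$ with $N_{\leq 1}=G$. A map
  $g:K_{\leq 1}\rightarrow G$ extends to the map $x\mapsto g\,x_{\leq
    1}$ from $K$ to $N$. The extension is unique because a cube of $N$
  is determined by its vertices and edges.
\end{proof}

\begin{prop}\label{image}
  For every $\A$-set $K$, the reflection $\sh_\A(K)$ is the image of
  $\eta_K$.
\end{prop}

\begin{proof}
  Let $X$ be separated. Then $\eta_X$ is one-to-one in each dimension
  $p$. This is clear for $p\leq 1$. For $p\geq 2$, two $p$-cubes with
  the same image agree on $\de\A[p]$ by induction, so they are equal.
  Now let $g:K\rightarrow X$. Since $\eta_Xg=\cosk_1^\A(g_{\leq
    1})\,\eta_K$, the map $g$ is constant on the fibres of $\eta_K$.
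  So it factors uniquely through the image of $\eta_K$. This image is
  separated, its cubes being determined by their vertices and edges.
\end{proof}

\subsection*{The labelled case}

\begin{prop}\label{labelled}
  \leavevmode
  \begin{enumerate}
  \item The $\A$-set $\Lambda_\A^\Sigma$ is the subobject of
    $\cosk_1^\A(\Sigma)$ whose $p$-cubes are the composites
    $\lambda_wf$ with $n\geq 0$, $w\in\Sigma^n$ and
    $f\in\A([p],[n])$. In particular $(\Lambda_\A^\Sigma)_{\leq
      1}=\Sigma$, and the labelling of an $\A$-set is determined by
    the labels of its edges.
  \item For a labelled graph $\ell:G\rightarrow\Sigma$, one has
    \[\boxed{\cosk_1^{\A,\Sigma}(G)_p=\{x\in\gph([p],G)\mid
      \ell x\in(\Lambda_\A^\Sigma)_p\},}\]
    and the label of $x$ is $\ell x$.
  \end{enumerate}
\end{prop}

\begin{proof}
  The cubes of $\LL_\A(!\Sigma)$ are the $f^*w$, and
  $\eta(f^*w)=\lambda_wf$. So (1) follows from
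  Proposition~\ref{image}. For (2), let $K$ be a labelled $\A$-set and
  let $g:K_{\leq 1}\rightarrow G$ preserve labels. By (1), the label
  of a cube $x$ of $K$ is $\ell g\,x_{\leq 1}$. So the unique
  extension $x\mapsto g\,x_{\leq 1}$ of $g$ given by
  Proposition~\ref{nerve} lands in the displayed subobject and
  preserves labels. This is the required universal property.
\end{proof}

\part{Mathematical treatment}

\section{The unique shell-complete category of cubes}
\label{shell}

\subsection*{The uniqueness}

\begin{defn}
  The category $\A$ is \textit{shell-complete} if the unit
  $\A[n]\rightarrow\cosk_1^\A(\A[n]_{\leq 1})$ is an isomorphism for
  all $n\geq 2$.
\end{defn}

\begin{thm}[{\cite[Theorem~3.1.15]{symcub}}]\label{unique}
  A category of cubes $\A$ is shell-complete if and only if $\A=\hs$.
\end{thm}

\begin{proof}
  By Proposition~\ref{nerve} and \eqref{hat}, the unit is the
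  inclusion $\A([p],[n])\subset\hs([p],[n])$ in dimension $p$. For
  $n\leq 1$, this inclusion is always an equality by
  Lemma~\ref{paths}.
\end{proof}

\subsection*{Comparison with the labelled directed coskeleton}

A set map $y:[p]\rightarrow[N]$ is \textit{non-twisted} if each of its
$N$ coordinates is either a constant or one of the $p$ variables,
every variable occurs, and the variables make their first appearances
in increasing order. Let $S$ be the set of coordinates equal to the
constant $1$, and let $B_i$ be the set of coordinates equal to the
$i$-th variable. The condition becomes
\begin{equation}\label{nontwisted}
  y(I)=S\sqcup\bigsqcup_{i\in I}B_i,\qquad \min B_1<\dots<\min B_p,
\end{equation}
with $S,B_1,\dots,B_p$ pairwise disjoint and the $B_i$ non-empty. Such
a map is one-to-one.

\begin{defn}[\cite{ccsprecub} \cite{symcub}]
  Let $G$ be a labelled graph with set of vertices $[N]$. Its
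  \textit{labelled directed coskeleton} $\COSK^\Sigma(G)$ is the
  subobject of $\cosk_1^{\square,\Sigma}(G)$ made of all vertices, all
  edges, and the higher cubes which are non-twisted on vertices.
\end{defn}

\begin{thm}[{\cite[Theorem~3.1.24]{symcub}}]\label{main}
  Let $\A$ be a category of cubes. There is an isomorphism of labelled
  $\A$-sets
  \[\LL_\A\bigl(\COSK^\Sigma(\square[w]_{\leq 1})\bigr)\iso
  \cosk_1^{\A,\Sigma}(\A[w]_{\leq 1})\]
  for all $n\geq 1$ and all $w\in\Sigma^n$ if and only if $\A=\hs$.
  The left-hand side is always $\A[w]$.
\end{thm}

\begin{proof}
  Both $\square[w]_{\leq 1}$ and $\A[w]_{\leq 1}$ are the graph $[n]$
  labelled by $\lambda_w$. A non-twisted map $y:[p]\rightarrow[n]$ is
  a map of graphs if and only if all $B_i$ are singletons, that is if
  and only if $y\in\square$. In that case
  $\lambda_wy\in\Lambda_\square^\Sigma$. So
  $\COSK^\Sigma(\square[w]_{\leq 1})=\square[w]$, and the left-hand
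  side is $\A[w]$.

  By Proposition~\ref{labelled} and \eqref{hat}, the $p$-cubes of the
  right-hand side are the $x\in\hs([p],[n])$ such that
  $\lambda_wx\in\Lambda_\A^\Sigma$. If $\A=\hs$, every $x$ qualifies,
  and the right-hand side is $\A[w]$ as well.

  Conversely, take $w=(\tau,\dots,\tau)$. For any $\A$, every $x$
  qualifies again, because $\lambda_wx=\lambda_v$ with
  $v=(\tau,\dots,\tau)\in\Sigma^p$. An isomorphism thus forces the
  finite sets $\A([p],[n])\subset\hs([p],[n])$ to have the same
  cardinality for all $p\geq 0$ and $n\geq 1$. They also agree for
  $n=0$, so $\A=\hs$.
\end{proof}

\part{Computer-scientific application}

\section{Parallel composition of two cubes}
\label{ccs}

\subsection*{The fibered product and its two labellings}

Let $\LL=\LL_\hs$. Suppose that $\Sigma\setminus\{\tau\}$ carries an
involution $a\mapsto\overline{a}$. The \textit{fibered product}
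$\times_\Sigma$ of two labelled graphs has pairs of vertices as its
vertices. An edge either moves one component along an edge and keeps
its label, or moves both components along edges labelled $a$ and
$\overline{a}$ and receives the label $\tau$. For two cubes, this
reads as follows.

\begin{nota}
  Fix $m,n\geq 0$ and $a_1,\dots,a_{m+n}\in\Sigma$. A \textit{block}
  is a subset of $1_{m+n}$ which is either a singleton $\{r\}$, or a
  pair $\{r,s\}$ with $r\leq m<s$, $a_r\neq\tau$ and
  $a_s=\overline{a_r}$. Let $G$ be the graph with set of vertices
  $[m+n]$ and with one edge $I\rightarrow I\sqcup B$ for each $I$ and
  each block $B$ disjoint from $I$. Let
  $\overline{\Sigma}=\Sigma\sqcup(\N^*\times\N^*)$, where $\N^*$ is
  the set of positive integers. We label an edge according to the
  block that it adds, in two ways:
  \[\ell(\{r\})=\overline{\ell}(\{r\})=a_r,\qquad
  \ell(\{r,s\})=\tau,\qquad\overline{\ell}(\{r,s\})=(r,s).\]
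  So $\ell=\pi\overline{\ell}$, where
  $\pi:\overline{\Sigma}\rightarrow\Sigma$ fixes $\Sigma$ and takes
  the pairs to $\tau$.
\end{nota}

The fibered product, and its variant $\overline{\times}_\Sigma$
introduced in \cite[Notation~4.1.6]{symcub}, are
\begin{align*}
  (G,\ell)&=\square[a_1,\dots,a_m]_{\leq 1}\times_\Sigma
  \square[a_{m+1},\dots,a_{m+n}]_{\leq 1},\\
  (G,\overline{\ell})&=\hs[a_1,\dots,a_m]_{\leq 1}
  \mathbin{\overline{\times}_\Sigma}
  \hs[a_{m+1},\dots,a_{m+n}]_{\leq 1}.
\end{align*}
The two objects to be compared are
\[D=\COSK^\Sigma(G,\ell)\qquad\hbox{and}\qquad
C=\cosk_1^{\hs,\overline{\Sigma}}(G,\overline{\ell}).\]

Since $G$ has no parallel edges, a map of graphs into $G$ is
determined on vertices. A non-twisted map $y$ as in \eqref{nontwisted}
is a map of graphs $[p]\rightarrow G$ if and only if all $B_i$ are
blocks. Then $\ell y=\lambda_w$ with $w=(\ell(B_1),\dots,\ell(B_p))$,
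and likewise for $\overline{\ell}$. The vertices and the edges of $G$
are themselves non-twisted maps. By Proposition~\ref{labelled},
\textit{the set $D_p$ consists of all non-twisted maps of graphs
  $[p]\rightarrow G$, and $D_p\subset C_p$}.

\subsection*{The two constructions coincide}

\begin{lem}\label{key}
  Every $x\in C_p$ factors uniquely as $x=y\mu$ with $y\in D_p$ and
  $\mu\in\hs([p],[p])$.
\end{lem}

\begin{proof}
  Let $S=x(\vide)$. The image under $x$ of a maximal path of $[p]$
  adds $p$ blocks, which form a partition of $x(1_p)\setminus S$.
  \textit{This partition does not depend on the path.} Indeed,
  $\overline{\ell}x=\lambda_wf$ for some word $w$ over
  $\overline{\Sigma}$ and some $f\in\hs$ by
  Proposition~\ref{labelled}. By Lemma~\ref{paths}, the set of labels
  met along any maximal path is $\{w_i\mid i\in f(1_p)\setminus
  f(\vide)\}$. The two-element blocks of the partition are the
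  $\{r,s\}$ such that $(r,s)$ is in this set, and the other blocks are
  the remaining singletons.

  Number the blocks $B_1,\dots,B_p$ by increasing minima, and define
  $y\in D_p$ by \eqref{nontwisted}. Every vertex $I$ of $[p]$ lies on
  a maximal path. So $x(I)$ is the union of $S$ and of some of the
  $B_j$, that is $x(I)=y(\mu(I))$ for a unique $\mu(I)\in[p]$. Every
  edge of $[p]$ lies on a maximal path too, so its image under $x$
  adds exactly one $B_j$. Hence $\mu$ is a map of graphs.

  Let $x=y'\mu'$ be another factorization. The map $\mu'$ takes
  maximal paths to maximal paths, since it preserves length. So
  $y'(\vide)=S$, and the blocks of $y'$ are the $B_j$. Thus $y'=y$,
  and $\mu'=\mu$ because $y$ is one-to-one.
\end{proof}

\begin{thm}[{\cite[Theorem~4.1.8]{symcub}}]\label{parallel}
  Regard $C$ as labelled over $\Sigma$ through the map
  $\Lambda_\hs^{\overline{\Sigma}}\rightarrow\Lambda_\hs^\Sigma$
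  induced by $\pi$. Then there is an isomorphism of labelled
  transverse symmetric precubical sets
  \[\LL\bigl(\COSK^\Sigma(G,\ell)\bigr)\iso
  \cosk_1^{\hs,\overline{\Sigma}}(G,\overline{\ell}).\]
\end{thm}

\begin{proof}
  The inclusion of precubical sets $D\subset C$ gives by adjunction a
  map $\Phi:\LL(D)\rightarrow C$ such that $\Phi(\mu^*y)=y\mu$. Every
  $p$-cube of $\LL(D)$ has the form $\mu^*y$ with $y\in D_p$ and
  $\mu\in\hs([p],[p])$. So $\Phi$ is bijective by Lemma~\ref{key}. It
  restricts to the identity of $G$, whose edges are labelled by
  $\ell=\pi\overline{\ell}$ on both sides. Hence it preserves labels
  by Proposition~\ref{labelled}(1).
\end{proof}

No other category of cubes has this property: for $n=0$ and
$a_1=\dots=a_m=\tau$, the last paragraph of the proof of
Theorem~\ref{main} applies unchanged.

\part{Appendix}

\section{Two complements}
\label{extra}

\subsection*{Description of the transverse symmetric precubical set of
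  labels}

Proposition~\ref{labelled} describes $\Lambda_\A^\Sigma$ for every
$\A$. For $\A=\hs$, the description can be made independent of the
maps of $\A$. The necessity of the condition below is
\cite[Proposition~2.2.13]{symcub}.

\begin{prop}\label{multiset}
  The $p$-cubes of $\Lambda_\hs^\Sigma$ are the labellings
  $\lambda:[p]\rightarrow\Sigma$ for which all maximal paths carry the
  same multiset of labels. The maps of $\hs$ act by precomposition.
\end{prop}

\begin{proof}
  A labelling $\lambda_wf$ has this property by Lemma~\ref{paths}.
  Conversely, let $\lambda$ have it, and let $w\in\Sigma^p$ list the
  common multiset. Two paths from $\vide$ to $I$ carry the same
  multiset, as one sees by extending both by the same path from $I$ to
  $1_p$. Let $h_a(I)$ be the multiplicity of $a$ in it. It is at most
  the number of occurrences of $a$ in $w$. Let $\mu(I)$ consist, for
  each label $a$, of the first $h_a(I)$ indices $j$ with $w_j=a$.
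  Along an edge labelled $a$, the set $\mu(I)$ gains exactly one index
  $j$, and $w_j=a$. So $\mu\in\hs([p],[p])$ and
  $\lambda=\lambda_w\mu$.
\end{proof}

\subsection*{Naturality}

\begin{rem}
  The isomorphism $\Phi$ is natural with respect to label-preserving
  maps of $\square$ in each of the two cubes. Indeed, a pair of such
  maps induces a map of graphs $g:G\rightarrow G'$ which acts on
  vertices as a map of $\square$. So $gy$ is non-twisted whenever $y$
  is, and $g(y\mu)=(gy)\mu$. Theorem~\ref{parallel} therefore passes
  to colimits indexed by the cubes of two labelled precubical sets.

  The corresponding statement for maps of $\hs$ fails. Take
  $a\neq\tau$, $m=n=2$ and
  $(a_1,\dots,a_4)=(a,a,\overline{a},\overline{a})$. The endomorphism
  of $\hs[a,a]$ which takes $\{2\}$ to $\{1\}$ and fixes the other
  vertices induces a map of graphs $g:G\rightarrow G$. It takes the
  non-twisted square with blocks $\{1,3\}$ and $\{2,4\}$ to the square
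  \[\xymatrix@C=4em{
    \vide\ar[r]^-{(1,3)}\ar[d]_-{(1,4)} & \{1,3\}\ar[d]^-{(2,4)}\\
    \{1,4\}\ar[r]_-{(2,3)} & \{1,2,3,4\}}\]
  which already appears in \cite[Theorem~4.1.5]{symcub}. By
  Proposition~\ref{multiset}, this square is not in $C$. So $g$ does
  not extend to an endomorphism of $C$. For this reason we make no
  claim about the colimit over all transverse symmetric cubes
  considered in \cite[Section~4.2]{symcub}.
\end{rem}

\begin{thebibliography}{BBLL06}

\bibitem[BBLL06]{BBLL}
E.~Babson, H.~Barcelo, M.~de~Longueville, and R.~Laubenbacher.
\newblock Homotopy theory of graphs.
\newblock {\em J. Algebraic Combin.}, 24(1):31--44, 2006.

\bibitem[CK22]{CK}
D.~Carranza and K.~Kapulkin.
\newblock Cubical setting for discrete homotopy theory, revisited.
\newblock arXiv:2202.03516, 2022.

\bibitem[Gau08]{ccsprecub}
P.~Gaucher.
\newblock Towards a homotopy theory of process algebra.
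\newblock {\em Homology Homotopy Appl.}, 10(1):353--388, 2008.

\bibitem[Gau10]{symcub}
P.~Gaucher.
\newblock Combinatorics of labelling in higher dimensional automata.
\newblock {\em Theoret. Comput. Sci.}, 411:1452--1483, 2010.
\newblock arXiv:0808.1667.

\bibitem[Gau22]{degeneracy}
P.~Gaucher.
\newblock Directed degeneracy maps for precubical sets.
\newblock arXiv:2209.02667, 2022.

\bibitem[Gau25]{thick}
P.~Gaucher.
\newblock Towards a theory of natural directed paths.
\newblock {\em Compositionality}, 7(6), 2025.
\newblock arXiv:2306.02792.

\bibitem[Gau26]{cdirect}
P.~Gaucher.
\newblock C-direct categories and branching spaces.
\newblock arXiv:2606.20409, 2026.

\bibitem[Gou02]{labelled}
E.~Goubault.
\newblock Labelled cubical sets and asynchronous transition systems:
an adjunction.
\newblock Presented at CMCIM'02, 2002.

\bibitem[JVM23]{JVM}
R.~Jimenez, V.~Vershinin, and Y.~Muranov.
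\newblock On cubical sets of quivers and digraphs.
\newblock arXiv:2310.00634, 2023.

\bibitem[Mil89]{Milner}
R.~Milner.
\newblock {\em Communication and concurrency}.
\newblock Prentice Hall, 1989.

\bibitem[MLM94]{MLM}
S.~Mac~Lane and I.~Moerdijk.
\newblock {\em Sheaves in geometry and logic}.
\newblock Universitext. Springer-Verlag, New York, 1994.

\bibitem[PK20]{PK}
G.~Pinyo and N.~Kraus.
\newblock From cubes to twisted cubes via graph morphisms in type
theory.
\newblock In {\em TYPES 2019}, volume 175 of {\em LIPIcs}, article~5,
2020.
\newblock arXiv:1902.10820.

\bibitem[Pra91]{Pratt}
V.~Pratt.
\newblock Modeling concurrency with geometry.
\newblock In {\em Proc. of the 18th ACM Symposium on Principles of
  Programming Languages}, 1991.

\bibitem[vG06]{rvg}
R.~J. van Glabbeek.
\newblock On the expressiveness of higher dimensional automata.
\newblock {\em Theoret. Comput. Sci.}, 356(3):265--290, 2006.

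\bibitem[Wor04]{exHDA}
K.~Worytkiewicz.
\newblock Synchronization from a categorical perspective.
\newblock arXiv:cs/0411001, 2004.

\end{thebibliography}
\end{document}
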